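\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumitem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\xin}{x_{\mathrm{init}}}
\newcommand{\rin}{\rho_{\mathrm{init}}}
\newcommand{\NMSE}{\mathrm{NMSE}}
\DeclareMathOperator{\atan}{atan}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{Phase Retrieval via Counting Active Constraints:\\
An Elementary Proof of the Fundamental Limits of PhaseMax}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
PhaseMax is a linear program for recovering a signal from the magnitudes of
linear measurements. Dhifallah, Thrampoulidis and Lu determined its limiting
error and its phase transition under Gaussian measurements by means of the
convex Gaussian min-max theorem. We give a short, self-contained proof of their
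result that uses neither a comparison inequality nor duality. Counting active
constraints places the solution near an explicit circular arc. Computing one
squared norm in two ways, by columns and by rows, then locates it on the arc.
\end{abstract}

\section{Introduction}

\subsection{Background}

In real-valued phase retrieval one observes $y_i=|a_i^T\xi|$, $1\le i\le m$, for
known vectors $a_i\in\R^n$, and wants to find $\xi\in\R^n$ up to sign. Given an
initial guess $\xin$, the PhaseMax method of Bahmani and Romberg \cite{BR} and
Goldstein and Studer \cite{GS} returns
\begin{equation}\label{eq:pm}
\widehat x=\argmax_{x\in\R^n}\ \xin^Tx
\qquad\text{s.t.}\quad |a_i^Tx|\le y_i,\quad 1\le i\le m.
\end{equation}
For Gaussian $a_i$ and a guess correlated with $\xi$, a number of measurements
proportional to $n$ suffices for recovery \cite{BR,GS,HV}. The exact threshold,
and the error below it, were predicted with the replica method in \cite{DL}.
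Dhifallah, Thrampoulidis and Lu established them in \cite{DTL}, with full
details in \cite{DTL2}. The complex case is treated in \cite{SAH}.

The proofs known to us all rest on the convex Gaussian min-max theorem (CGMT)
\cite{TOH}, a two-sided form of Gordon's comparison inequality \cite{Gordon}.
They write \eqref{eq:pm} as a saddle-point problem, confine the primal and dual
variables to compact sets, and compare with an auxiliary problem. They then
reduce that problem to scalar variables, prove uniform convergence, and pass
from optimal costs back to optimal solutions. Stojnic's evaluation of Gaussian
linear programs \cite{Stojnic} also relies on Gordon's inequality.

\subsection{Contributions}

We prove the main theorem of \cite{DTL}, under the same assumptions, by working
directly with the linear program. There are two steps.

\noindent\emph{1. The radius, by counting.} A generic linear program in $n$
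variables has $n$ active constraints. By symmetry, its solution violates a fresh
constraint with probability about $n/m$. For PhaseMax the violation probability
is an angle divided by $\pi$. This determines the distance of $\widehat x$ from
the line $\R\xi$ in terms of its coordinate along that line.

\noindent\emph{2. The value, by computing a norm twice.} With that coordinate
fixed, we split off the part of the solution orthogonal to $\xi$ and $\xin$, and
compute the squared norm of its image under the sensing matrix. Rotational
invariance gives one expression, and deleting one constraint gives another.
Equating them yields the optimal value. Apart from basic facts on convergence in
probability, the only analytic tool is one-dimensional Gaussian integration by
parts.

Several ingredients are known, and we reprove what we need of them. The law of
the violation probability, and the removal of degeneracy by perturbation, come
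from Campi and Garatti \cite{CG}; for its mean see also \cite{GW,CC}. The count
of active constraints is called isostaticity in physics \cite{FP}, and
\cite{AVZ} uses such a count to bound the values of random linear programs.
Deleting a constraint is the idea behind the cavity and leave-one-out methods
\cite{Mezard,EK,CS}. The column computation is a classical property of Wishart
matrices \cite{Muirhead}, and the reduction to two coordinates is taken from
\cite{DTL,DTL2}. What we believe to be new is that these elementary identities,
joined by the averaging bound in Lemma~\ref{lem:lp}(c), determine the limit
rigorously.

\section{Precise Analysis of PhaseMax}

\subsection{Technical Assumptions}

The setting is that of \cite{DTL}.
\begin{enumerate}[label={(A.\arabic*)}]
\item The vectors $a_i$ are independent with law $\mathcal N(0,I_n)$.
\item As $n\to\infty$, the ratio $m/n$ tends to $\alpha$.
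\item The pair $(\xi,\xin)$ is independent of the $a_i$.
\end{enumerate}
The quality of the guess and the error of the estimate are measured by
\[
\rin=\frac{|\xin^T\xi|}{\|\xin\|\,\|\xi\|},\qquad
\NMSE_n=\frac{\min\{\|\widehat x-\xi\|^2,\|\widehat x+\xi\|^2\}}{\|\xi\|^2}.
\]

\subsection{Limiting Error and Phase Transition}

For $\alpha>2$ and $|s|\le1$, put $c_\alpha=\cot(\pi/\alpha)>0$ and
\begin{align*}
r_\alpha(s)&=\sqrt{c_\alpha^2+1-s^2}-c_\alpha,\\
g_\alpha(s)&=-1-s^2+\frac{2\alpha\,r_\alpha(s)}{\pi}
+\frac{2\alpha s}{\pi}\atan\Big(\frac{s}{r_\alpha(s)+c_\alpha}\Big).
\end{align*}
Let
\begin{equation}\label{eq:star}
s^*=\argmax_{0\le s\le1}\ \Big\{\rin\,s+\sqrt{(1-\rin^2)\,g_\alpha(s)}\Big\},
\qquad r^*=r_\alpha(s^*).
\end{equation}
The proof will show that $g_\alpha\ge0$ and that the maximizer is unique.

\begin{theorem}[Limiting error \cite{DTL}]\label{thm:main}
Fix $\alpha>2$ and $\rin\in[0,1]$. Under (A.1)--(A.3),
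\[
\NMSE_n\longrightarrow 1+(s^*)^2+(r^*)^2-2|s^*|\qquad\text{in probability.}
\]
\end{theorem}

The complete proof is in the appendix. It gives both functions a geometric
meaning. Let $\|\xi\|=1$. The graph of $r_\alpha$ is the arc from which the
segment $[-\xi,\xi]$ is seen under the angle $\pi-\pi/\alpha$, and its interior
points violate a fresh constraint with probability $1/\alpha$. For $|s|<1$, the
number $\sqrt{g_\alpha(s)}$ is how far the slice $\xi^Tx=s$ of the feasible set
extends, in the limit, in a fixed direction orthogonal to $\xi$.

\begin{theorem}[Phase transition \cite{DTL}]\label{thm:pt}
In the setting of Theorem~\ref{thm:main}, $\NMSE_n\to0$ in probability if and
only if
\[
\rin\ \ge\ \rho_c(\alpha):=\sqrt{1-\frac{\pi/\alpha}{\tan(\pi/\alpha)}}.
\]
\end{theorem}

This is deduced from Theorem~\ref{thm:main} at the end of the appendix. In
\cite{DTL} the condition is printed with a strict inequality. At
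$\rin=\rho_c(\alpha)$, however, \eqref{eq:star} gives $s^*=1$, so the boundary
point belongs to the recovery region. The separate guarantee in \cite{DTL} for
the PhaseLamp algorithm is not considered here.

\section{Conclusion}

The limiting error of PhaseMax follows from convexity and two symmetries of the
sensing matrix: exchangeability of its rows and invariance under rotations. The
argument uses the fact that a linear program has as many active constraints as
variables, so it does not apply as it stands to complex signals, for which the
constraints are no longer linear.

\appendix

We prove Theorems~\ref{thm:main} and~\ref{thm:pt}.

\subsection{Notation}

Condition on $(\xi,\xin)$. After a rotation, a rescaling and possibly a change
of the sign of $\xi$, we have $\xi=e_1$ and $\xin=\rho e_1+\bar\rho e_2$, where
$\rho=\rin$ and $\bar\rho=\sqrt{1-\rho^2}$. Split vectors along
$\R\times\R\times\R^{n-2}$ as
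\[
x=(s,t,z),\qquad a_i=(q_i,p_i,h_i),\qquad\text{and put}\quad
r=\sqrt{t^2+\|z\|^2}.
\]
Thus $y_i=|q_i|$. Hats and primes on $x$ carry over to $s,t,z,r$. Let $H$ be the
$m\times(n-2)$ matrix with rows $h_i^T$, and let $\Pi_I(w)$ be the point of an
interval $I$ nearest to $w$. We assume $m>n\ge3$. Limits of random variables as
$n\to\infty$ are in probability.

Set $\gamma=\pi/\alpha\in(0,\pi/2)$ and, for $|s|\le1$,
$\phi=\arcsin(s\sin\gamma)\in[-\gamma,\gamma]$. The definitions become
\begin{equation}\label{eq:phi}
s=\frac{\sin\phi}{\sin\gamma},\qquad
r_\alpha(s)=\frac{\cos\phi-\cos\gamma}{\sin\gamma},\qquad
g_\alpha(s)=-1-s^2+\frac2\gamma\big(r_\alpha(s)+s\phi\big).
\end{equation}
Since $dr_\alpha/d\phi=-s$, we get
\begin{equation}\label{eq:gprime}
g_\alpha'(s)=\frac2\gamma\arcsin(s\sin\gamma)-2s.
\end{equation}

\subsection{Linear Programs with Independent Constraints}

\begin{lemma}\label{lem:lp}
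Let $b_1,b_2,\dots\in\R^d$ be i.i.d.\ with a density, let $e\in\R^d$ be nonzero,
and let $I$ be a compact interval with $0$ in its interior. Almost surely, for
every $m\ge d$ the program
\[
\max_u\ e^Tu\qquad\text{s.t.}\quad b_i^Tu\in I,\quad 1\le i\le m,
\]
has a unique solution $u_m$, with value $t_m>0$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item With $W(u)=\Pro(b_1^Tu\notin I)$ for deterministic $u$, we have
$\E\big(W(u_m)-\frac d{m+1}\big)^2\le\frac1m$.
\item For $m>d$, $\ b_m^Tu_m=\Pi_I(b_m^Tu_{m-1})$.
\item For $m>d$, $\ t_{m-1}\ge t_m$ and
$\E\big[(t_{m-1}/t_m-1)\,\ind\{b_m^Tu_{m-1}\in\sqrt m\,I\}\big]\le1/\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Almost surely any $d$ of the vectors $e,b_1,b_2,\dots$ are linearly independent.
So the feasible set is a bounded polytope, and none of its edges is orthogonal
to $e$, since each is orthogonal to $d-1$ of the $b_i$. The maximum is therefore
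attained at a single vertex. It is positive because $0$ is an interior point.
A vertex has at least $d$ active constraints. Almost surely it has exactly $d$:
any $d$ constraints, with a choice of an endpoint of $I$ for each, determine a
point $u\ne0$, and $b_i^Tu$ has a density for every other $i$.

(a) Given $b_1,\dots,b_m$, the next $j$ constraints all hold at $u_m$ with
probability $(1-W(u_m))^j$. This is the event $u_{m+j}=u_m$. Deleting inactive
constraints does not change the solution, so the event occurs exactly when the
$d$ constraints active at $u_{m+j}$ are among the first $m$. By exchangeability,
\[
\E\big(1-W(u_m)\big)^j=\binom md\Big/\binom{m+j}d .
\]
Taking $j=1,2$ shows that $W(u_m)$ has mean $\frac d{m+1}$ and variance
$\frac{d(m+1-d)}{(m+1)^2(m+2)}\le\frac1m$.

(b) If $b_m^Tu_{m-1}\in I$, then $u_m=u_{m-1}$. Otherwise every point of the
segment $(u_m,u_{m-1}]$ satisfies the first $m-1$ constraints and has value
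greater than $t_m$, so it violates the last constraint. Hence $b_m^Tu_m$ is the
endpoint of $I$ nearest to $b_m^Tu_{m-1}$.

(c) Let $u^{(i)}$ be the solution when constraint $i$ is deleted from the first
$m$. Its value is at least $t_m$, and $u^{(m)}=u_{m-1}$. Put
\[
J=\{i\le m:\ b_i^Tu^{(i)}\in\sqrt m\,I\},\qquad
\bar u=\frac1{|J|+\sqrt m}\sum_{i\in J}u^{(i)}.
\]
Fix $j\le m$. In $\sum_{i\in J}b_j^Tu^{(i)}$ the terms with $i\ne j$ lie in $I$,
and the term $i=j$, if present, lies in $\sqrt m\,I$. As $0\in I$, it follows
that $b_j^T\bar u\in I$. Thus $\bar u$ is feasible and $e^T\bar u\le t_m$, that
is,
\[
\sum_{i\in J}\big(e^Tu^{(i)}/t_m-1\big)\le\sqrt m .
\]
Take expectations and use exchangeability.
\end{IEEEproof}

\subsection{A Single Gaussian Constraint}

Fix $x=(s,t,z)$ and let $a=(q,p,h)\sim\mathcal N(0,I_n)$. Define the overshoot,
the violation probability and the mean squared overshoot by
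\[
\ell=a^Tx-\Pi_{[-|q|,|q|]}(a^Tx),\qquad V(s,r)=\Pro(|a^Tx|>|q|),\qquad
L(s,r)=\E\,\ell^2 .
\]
The last two depend only on $(s,r)$, because $a^Tx=sq+r\zeta$ with $\zeta$
standard normal and independent of $q$. The function $L$ is continuous; it is
called $c_d$ in \cite{DTL}.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}[label=(\alph*)]
\item If $0<V(s,r)<\frac12$, then $|s|<1$ and
$|r-r_\alpha(s)|\le|\cot(\pi V(s,r))-c_\alpha|$.
\item $\E(h^Tz-\ell)^2=(1-2V(s,r))\|z\|^2+L(s,r)$.
\item If $|s|<1$, then $\alpha L(s,r_\alpha(s))=r_\alpha(s)^2-g_\alpha(s)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) We have $|a^Tx|>|a^T\xi|$ exactly when $a^T(\xi+x)$ and $a^T(\xi-x)$ have
opposite signs. So for $x\ne\pm\xi$, $\pi V$ is the angle between $\xi+x$ and
$\xi-x$, which is the angle between the plane vectors $(1+s,r)$ and $(1-s,-r)$.
If $0<V<\frac12$, then $r>0$ and
\[
\kappa:=\cot(\pi V)=\frac{1-s^2-r^2}{2r}>0 .
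\]
Hence $|s|<1$ and $r=\sqrt{\kappa^2+1-s^2}-\kappa$. This expression is
$1$-Lipschitz in $\kappa>0$ and equals $r_\alpha(s)$ at $\kappa=c_\alpha$.

(b) As a function of $a^Tx$, the overshoot is Lipschitz with derivative
$\ind\{|a^Tx|>|q|\}$. Gaussian integration by parts in
$h^Tz\sim\mathcal N(0,\|z\|^2)$ gives $\E[(h^Tz)\ell]=\|z\|^2V$. Expand the
square.

(c) In the same way, $\partial_rL=2\,\E[\zeta\ell]=2rV$. For $|s|<1$ we have
$L(s,0)=0$, and the angle in (a) is $\pi V=\beta_++\beta_-$ with
$\beta_\pm=\atan\frac r{1\pm s}$. Integrating in $r$,
\[
\pi L=\big(r^2+(1+s)^2\big)\beta_++\big(r^2+(1-s)^2\big)\beta_--2r .
\]
At $r=r_\alpha(s)$, \eqref{eq:phi} gives
$\frac r{1\pm s}=\frac{\cos\phi-\cos\gamma}{\sin\gamma\pm\sin\phi}
=\tan\frac{\gamma\mp\phi}2$. Therefore
$\pi L=(r^2+1+s^2)\gamma-2(r+s\phi)=\gamma\,(r^2-g_\alpha(s))$.
\end{IEEEproof}

\subsection{Analysis of the PhaseMax Problem}

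For $|s|\le1$, let $T_n(s)$ be the largest $t$ among the feasible points
$(s,t,z)$ of \eqref{eq:pm}. The feasible set is convex, almost surely compact,
and contains $\pm\xi$, so $T_n$ is finite and concave on $[-1,1]$. For $|s|<1$
this \emph{slice problem} is the program of Lemma~\ref{lem:lp} with
\begin{equation}\label{eq:slice}
d=n-1,\qquad u=(t,z),\qquad e^Tu=t,\qquad b_i=(p_i,h_i)/q_i,\qquad
I=[-1-s,\,1-s],
\end{equation}
and its violation probability is $W(u)=V(s,r)$.

\subsubsection{The radius}

\begin{lemma}\label{lem:radius}
\begin{enumerate}[label=(\alph*)]
\item For fixed $|s|<1$, the solution of the slice problem satisfies
$V(s,r)\to1/\alpha$ and $r\to r_\alpha(s)$.
\item The solution $\widehat x$ of \eqref{eq:pm} is almost surely unique. For
every $\epsilon>0$, with probability tending to one, $|\widehat s|\le1$ and
$|\widehat r-r_\alpha(\widehat s)|\le\epsilon$.
\end{enumerate}
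\end{lemma}

\begin{IEEEproof}
Part (a) follows from Lemmas~\ref{lem:lp}(a) and~\ref{lem:gauss}(a), since
$0<1/\alpha<1/2$.

For (b), uniqueness follows from the argument on edges in Lemma~\ref{lem:lp}.
The count of active constraints fails at $\pm\xi$, where all $m$ are active, so
we perturb. Let $x_k$ solve \eqref{eq:pm} with $y_i+1/k$ in place of $y_i$.
Lemma~\ref{lem:lp} applies to this program with $d=n$, $I=[-1,1]$ and
$b_i=a_i/(|q_i|+1/k)$, which has a density. Write $W_k$ for its violation
probability.

Let $k\to\infty$ with $m,n$ fixed. The $x_k$ are bounded, and each limit point
is feasible and optimal for \eqref{eq:pm}, so $x_k\to\widehat x$. If
$\widehat x\ne\pm\xi$, a fresh vector $a$ has $|a^T\widehat x|\ne|q|$ almost
surely, and so $W_k(x_k)\to V(\widehat s,\widehat r)$. By Lemma~\ref{lem:lp}(a)
and Fatou's lemma,
\[
\E\Big[\Big(V(\widehat s,\widehat r)-\frac n{m+1}\Big)^2
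\ind\{\widehat x\ne\pm\xi\}\Big]\le\frac1m .
\]
Lemma~\ref{lem:gauss}(a) now gives the claim on the event
$\widehat x\ne\pm\xi$. On its complement, $|\widehat s|=1$ and
$\widehat r=0=r_\alpha(\widehat s)$.
\end{IEEEproof}

\subsubsection{The value of a slice}

\begin{lemma}\label{lem:value}
For fixed $|s|<1$, $\ T_n(s)^2\to g_\alpha(s)$.
\end{lemma}

\begin{IEEEproof}
Let $x=(s,t,z)$ solve the slice problem, so that $t=T_n(s)$, and let
$x'=(s,t',z')$ solve it without the last constraint. Then $x'$ is independent of
$a_m$, and Lemma~\ref{lem:radius}(a) applies to both $x$ and $x'$. In
particular $t\le r$ and $r'$ are bounded in probability. In the notation of
\eqref{eq:slice}, $b_m^Tu_{m-1}$ is $r'$ times a standard Cauchy variable, so it
lies in $\sqrt m\,I$ with probability tending to one. Lemma~\ref{lem:lp}(c) and
Markov's inequality give $t'/t\to1$. With $\Delta=r_\alpha(s)^2-t^2$, we
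conclude that
\begin{equation}\label{eq:stable}
t'-t\to0,\qquad \|z\|^2-\Delta\to0,\qquad \|z'\|^2-\Delta\to0 .
\end{equation}

Fix a continuous function $f$ with compact support. We compute
\[
Q_n=\E\big[f(t)\,\|Hz\|^2/m\big]
\]
in two ways. Note that $h_i^Tz=a_i^Tx-sq_i-tp_i$. Since $|a_i^Tx|\le|q_i|$, there
is a constant $C$, depending only on $f$, such that
\[
|f(\tau)|\,(a_i^Tx-sq_i-\tau p_i)^2\le C(q_i^2+p_i^2)\qquad
\text{for all }\tau\in\R .
\]
These variables, their averages over $i$ and their conditional expectations are
thus bounded in $L^2$, and $f(t)\Delta$ is bounded. So limits in probability may
be taken inside each of the expectations below.

\emph{By columns.} Write $H=US$ with $S=(H^TH)^{1/2}$ and $U^TU=I_{n-2}$.
Multiplying $H$ on the left by an orthogonal matrix preserves its law, fixes $S$
and rotates $U$. Hence $U$ is uniformly distributed given $S$, and $U$ and $S$
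are independent. Now $(t,Hz)$ is the unique solution of
\[
\max_{\tau\in\R,\ v\in\operatorname{range}(U)}\ \tau\qquad\text{s.t.}\quad
|sq_i+\tau p_i+v_i|\le|q_i|,\quad 1\le i\le m,
\]
a problem that does not involve $S$. So $w=U^THz=Sz$ is independent of $S$, and
\[
\|Hz\|^2=\|w\|^2,\qquad \|z\|^2=w^T(H^TH)^{-1}w .
\]
The law of $H^TH$ is invariant under orthogonal conjugation. Therefore
$\|Hz\|^2=X\|z\|^2$, where $X$ has the law of $1/[(H^TH)^{-1}]_{11}$. The latter
is the squared distance from the first column of $H$ to the span of the other
$n-3$ columns, which is chi-square with $m-n+3$ degrees of freedom. Thus
$X/m\to1-1/\alpha$, and
\begin{equation}\label{eq:cols}
Q_n=\E\big[f(t)\,(1-1/\alpha)\Delta\big]+o(1).
\end{equation}

\emph{By rows.} By exchangeability and then \eqref{eq:stable},
\[
Q_n=\E\big[f(t)(a_m^Tx-sq_m-tp_m)^2\big]
=\E\big[f(t')(a_m^Tx-sq_m-t'p_m)^2\big]+o(1).
\]
Lemma~\ref{lem:lp}(b), after adding $s$ and multiplying by $q_m$, says that
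$a_m^Tx=\Pi_{[-|q_m|,|q_m|]}(a_m^Tx')$. Hence
\[
a_m^Tx-sq_m-t'p_m=h_m^Tz'-\ell,
\]
where $\ell$ is the overshoot of $x'$ for the vector $a_m$. Condition on $x'$
and apply Lemma~\ref{lem:gauss}(b), followed by Lemma~\ref{lem:radius}(a) and
\eqref{eq:stable}:
\begin{align}
Q_n&=\E\big[f(t')\big((1-2V(s,r'))\|z'\|^2+L(s,r')\big)\big]+o(1)\notag\\
&=\E\big[f(t)\big((1-2/\alpha)\Delta+L(s,r_\alpha(s))\big)\big]+o(1).
\label{eq:rows}
\end{align}

\emph{Comparison.} By Lemma~\ref{lem:gauss}(c),
$\Delta-\alpha L(s,r_\alpha(s))=g_\alpha(s)-t^2$. Subtracting \eqref{eq:rows}
from \eqref{eq:cols} therefore gives
\[
\E\big[f(t)\,(g_\alpha(s)-t^2)\big]\to0 .
\]
Take $f(\tau)=(g_\alpha(s)-\tau^2)\max\{r_\alpha(s)+2-|\tau|,\,0\}$. The
integrand is then nonnegative. It is at least $(g_\alpha(s)-t^2)^2$ on the event
$r\le r_\alpha(s)+1$, whose probability tends to one. Hence
$t^2\to g_\alpha(s)$.
\end{IEEEproof}

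\subsubsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:value} and $T_n>0$, we have $g_\alpha\ge0$ and
$T_n\to\sqrt{g_\alpha}$ at each point of $(-1,1)$. So $\sqrt{g_\alpha}$ is
concave there, and by continuity on $[-1,1]$. It is strictly concave: if it were
affine on an interval, then $g_\alpha'$ would be affine there, contrary to
\eqref{eq:gprime}. Hence the concave function
\[
F(s)=\rho s+\bar\rho\sqrt{g_\alpha(s)}
\]
has a unique maximizer on $[-1,1]$; this is also clear when $\bar\rho=0$. The
maximizer is nonnegative because $g_\alpha$ is even, so it is $s^*$.

On the event $|\widehat s|\le1$, the point $\widehat s$ maximizes the concave
function $F_n(s)=\rho s+\bar\rho\,T_n(s)$ over $[-1,1]$. If $-1<s_1<s_2<s^*$,
then $F(s_1)<F(s_2)$. So with probability tending to one $F_n(s_1)<F_n(s_2)$,
and concavity forces $\widehat s>s_1$. If $s^*<1$, the same argument applies to
the right of $s^*$. If $s^*=1$, the bound $\widehat s\le1$ suffices. Thus
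$\widehat s\to s^*$, and Lemma~\ref{lem:radius}(b) gives $\widehat r\to r^*$.
Since
\[
\NMSE_n=1+\widehat s^{\,2}+\widehat r^{\,2}-2|\widehat s|,
\]
the theorem follows. \hfill$\blacksquare$

\subsubsection{Proof of Theorem~\ref{thm:pt}}

The limit $(1-s^*)^2+r_\alpha(s^*)^2$ vanishes exactly when $s^*=1$. Since $F$
is concave with a unique maximizer, this happens exactly when its left
derivative at $1$ is nonnegative. From \eqref{eq:phi} and \eqref{eq:gprime},
\[
g_\alpha(1)=g_\alpha'(1)=0,\qquad
g_\alpha''(1)=2\Big(\frac{\tan\gamma}\gamma-1\Big).
\]
The left derivative is therefore $\rho-\bar\rho\sqrt{(\tan\gamma)/\gamma-1}$. It
is nonnegative if and only if $\rho^2\ge1-\gamma/\tan\gamma=\rho_c(\alpha)^2$.
\hfill$\blacksquare$

\end{document}
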